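# A short proof of injectivity of the X-ray transform for general families of curves on Finsler surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assylbekov and Dairbekov determined the kernel of the X-ray transform on sums of functions and 1-forms, for a general family of curves without conjugate points on a Finsler surface with arbitrary smooth boundary. We give a short, self-contained proof. One integral is evaluated in two ways by the same formula. Along the fibres of the unit circle bundle it is nonnegative, by convexity of the norm. Along the curves it is nonpositive, by Wirtinger's inequality. Sard's theorem takes care of the non-convex boundary.

## 1. Introduction

Let $(M,F)$ be a compact oriented Finsler surface with smooth boundary. We do not assume that $F$ is reversible, that $\partial M$ is convex, or that $M$ is simply connected. Let $\Gamma$ be a family of curves in $M$ running between boundary points, with the following properties.

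- **(A1)** Through each interior point $x$, in each direction $v$, there passes exactly one curve $\gamma_{x,v}\in\Gamma$, parametrized so that $\gamma_{x,v}(0)=x$.
- **(A2)** The map $(x,v,t)\mapsto\gamma_{x,v}(t)$ is smooth.
- **(A3)** For each $x\in M$, the map $t\dot\gamma_{x,v}(0)\mapsto\gamma_{x,v}(t)$, $t>0$, is a local diffeomorphism.
- **(A4)** The curves have unit speed with respect to $F$.

We follow the conventions of [AD, §1.3]. Smoothness holds up to the boundary, and running between boundary points means that the family is nontrapping: every trajectory leaves $M$ in finite time in both directions.

**Theorem** ([AD, Theorem 1.1]). *Let $f$ be a smooth function and $\alpha$ a smooth 1-form on $M$. Then*
$$\int_\gamma\big(f(\gamma)+\alpha(\dot\gamma)\big)\,dt=0\qquad\text{for all }\gamma\in\Gamma$$
*if and only if $f=0$ and $\alpha=dh$ for some $h\in C^\infty(M)$ with $h|_{\partial M}=0$.*

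This is the main theorem of [AD]. The separate results of that paper on closed surfaces are not treated here.

### Previous proofs

Mukhometov [M] treated functions on plane domains. Short proofs are known for geodesics of *simple* metrics, where the boundary is strictly convex. These include the commutator proof of Paternain, Salo and Uhlmann [PSU] in the Riemannian case, and Ivanov's proof [I] for functions in the Finsler case, which goes through volume monotonicity.

Riemannian geodesics with a non-convex boundary were treated by Sharafutdinov [S], Dairbekov [D], and Guillarmou, Mazzucchelli and Tzou [GMT]. These proofs first determine the integrand at the boundary and then establish regularity for the transport equation.

The only proof of the full theorem that I know is the one in [AD], which builds on [S], [D] and [DP]. It is also the reference given in the survey [JR].

### What is new

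The proof given here rests on two simplifications.

1. **Fibres and curves are treated by one formula.** Both are tangent to the same contact structure, so one short computation (Lemma 1) applies to both. Absence of conjugate points then says just that a certain interval has length less than $\pi$.
2. **Boundary determination and Sobolev regularity are not needed.** We integrate by parts only along fibres and along curves. The solution of the transport equation is automatically smooth on almost every one of these.

| Step in [AD] | Replacement here |
|---|---|
| Finsler structure equations, differential and integral Pestov identities | Lemma 1 and $d^2=0$ |
| Boundary determination by Jacobi field estimates and a theorem of Saks, then a change of gauge | Not needed |
| Extension by zero, $H^1$ regularity, mollification, limit of domains | Sard and Fubini (Lemmas 2 and 3) |
| Riccati equation and a second integral identity | Lemma 1 again, and Wirtinger |

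Besides calculus on manifolds, we use only two classical facts.

- **Sard's theorem.** The critical values of a smooth map form a null set.
- **Wirtinger's inequality.** If $p$ is smooth on a compact interval $J$ and vanishes at both ends, then $\int_J (p')^2\ge(\pi/|J|)^2\int_J p^2$.

## 2. Setup

Let $N=\{(x,v):F(x,v)=1\}$, with projection $P:N\to M$, and put $\psi(x,v)=f(x)+\alpha_x(v)$. By (A1), (A2) and (A4), the lifted curves $(\gamma,\dot\gamma)$ are orbits of a smooth vector field $X$ on $N$ with $dP(X)=v$. Embed $M$ in a closed surface and extend $F$, $X$ and $\psi$ smoothly in any way. The flow $\phi_t$ of $X$ is then defined for all $t$.

Let $V$ be a nowhere zero vector field tangent to the fibres of $P$, and set
$$\xi=\operatorname{span}(X,V)=\{\zeta\in T_{(x,v)}N:\ dP(\zeta)\in\mathbb Rv\}.$$
Let $\Sigma\subset\partial N$ be the one-dimensional manifold of unit vectors tangent to $\partial M$. Off $\Sigma$, the field $X$ is transversal to $\partial N$.

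A *chord* is an orbit segment in $N$ of positive length that meets $\partial N$ exactly at its ends. It is *transversal* if neither end lies in $\Sigma$, and *bitangent* if both do. By nontrapping, each interior point of $N$ lies on exactly one chord. By compactness, the lengths of all chords are bounded by some $T$.

In polar coordinates the map in (A3) is $(t,v)\mapsto P\phi_t(x,v)$. Its partial derivatives are $dP(X)$ and $dP(d\phi_tV)$. Hence
$$d\phi_t\big(V(z)\big)\notin\xi\quad\text{whenever $t>0$ and $\phi_{[0,t]}z$ is part of a chord.}\tag{1}$$

The "if" part of the theorem is the fundamental theorem of calculus. From now on assume that the integrals over $\Gamma$ vanish. A transversal chord cannot be prolonged in $N$, so it is the lift of a curve of $\Gamma$. Thus
$$\psi\text{ has integral zero over every transversal chord.}\tag{2}$$

## 3. One computation

Given local coordinates $(y_1,y_2,\theta)$ on $N$, put
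$$e=\cos\theta\,dy_1+\sin\theta\,dy_2,\qquad n=-\sin\theta\,dy_1+\cos\theta\,dy_2 .$$
Then
$$de=d\theta\wedge n,\qquad dn=-d\theta\wedge e,\qquad n\wedge dn=e\wedge d\theta\wedge n=-dy_1\wedge dy_2\wedge d\theta .$$

Call $(y_1,y_2,\theta)$ *angle coordinates* if $\xi=\ker n$. For example, let $(y_1,y_2)$ be a chart on $M$ and let $\theta$ be the Euclidean polar angle of $v$ in that chart. We call these particular angle coordinates *fibre coordinates*.

Any other 1-form with kernel $\xi$ is locally $\rho n$ with $\rho\neq0$, and $(\rho n)\wedge d(\rho n)=\rho^2\,n\wedge dn$. All these 3-forms are therefore nowhere zero and define the same orientation of $N$. We use this orientation throughout. Consequently, **in every system of angle coordinates, $n\wedge dn$ integrates as the positive measure $dy_1\,dy_2\,d\theta$.**

**Lemma 1.** *In angle coordinates, let $\beta=p\,e+q\,n$ for smooth functions $p,q$. Then $d\beta|_\xi=0$ if and only if $q=p_\theta$. In that case*
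$$\beta\wedge d\beta=p\,(p+p_{\theta\theta})\;n\wedge dn .$$

*Proof.* For some function $c$,
$$d\beta=(p_\theta-q)\,d\theta\wedge e+(p+q_\theta)\,d\theta\wedge n+c\,e\wedge n .$$
On $\xi$ the last two terms vanish and $d\theta\wedge e$ does not. This proves the first claim. For the second, put $q=p_\theta$ and take the wedge product with $\beta$. ∎

## 4. The primitive of $\psi$

Let $\Omega\subset N$ consist of the points $\phi_tz$, with $z\in\partial N\setminus\Sigma$ and $t\in\mathbb R$, such that $\phi_sz$ is interior to $N$ for every $s\ne0$ in the closed interval between $0$ and $t$. Thus $\Omega$ consists of $\partial N\setminus\Sigma$ and all interior points that are not on bitangent chords. Define
$$u(\phi_tz)=\int_0^t\psi(\phi_sz)\,ds .\tag{3}$$

A point of $\Omega$ has two such representations only if it lies inside a transversal chord. In that case the two values agree by (2). Since $X$ is transversal to $\partial N$ at $z$, the map $(z,t)\mapsto\phi_tz$ is a local diffeomorphism, and nearby points of $N$ have nearby representations. Hence $\Omega$ is open in $N$, and
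$$u\in C^\infty(\Omega),\qquad Xu=\psi,\qquad u=0\ \text{ on }\Omega\cap\partial N=\partial N\setminus\Sigma .$$

**Lemma 2.**

(a) *The transversal chords fill a set of full measure in $N$.*

(b) *For almost every $x\in M$, the whole fibre $P^{-1}(x)$ lies in $\Omega$.*

(c) *Every fibre meets $\Omega$.*

*Proof.* Define $\Phi(z,t)=\phi_tz$ on the surface $\Sigma\times\mathbb R$.

(a) All other chords lie in the image of $\Phi$, which is a null set because $\dim N=3$.

(b) We must show that the bitangent chords project to a null set in $M$. Let $\zeta$ be a nowhere zero vector field tangent to $\Sigma$. Since $dP(\zeta)$ is tangent to $\partial M$, we have $\zeta\in\xi$. Consider a bitangent chord from $z$ to $z'=\phi_\tau z$.

If $\zeta$ is parallel to $X$ at $z$, then every point of $\{z\}\times\mathbb R$ is critical for $P\circ\Phi$. So the chord projects into the set of critical values of $P\circ\Phi$, which is null by Sard's theorem. The same holds if $\zeta$ is parallel to $X$ at $z'$.

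Otherwise $X$ and $\zeta$ span $\xi$ at both ends. Since $d\phi_\tau X=X$, condition (1) gives $d\phi_\tau\zeta(z)\notin\xi$. So $X(z')$, $\zeta(z')$ and $d\phi_\tau\zeta(z)$ are linearly independent. This says that $\Phi$ is transversal to $\Sigma$ at $(z,\tau)$, so $(z,\tau)$ is an isolated point of $\Phi^{-1}(\Sigma)$. There are therefore only countably many such chords, and each projects to a null set.

(c) This is clear over $\partial M$. If $x$ is interior, then by (1) the short curves issuing from $x$ cover a nonempty open set. One of them therefore reaches a point as in (b) while staying in the interior. Its chord is not bitangent, so its initial vector lies in $\Omega$. ∎

By the implicit function theorem, the initial points of transversal chords form an open set $G\subset\partial N$, on which the chord length $\tau$ is smooth. The map $(z,t)\mapsto\phi_tz$ is a diffeomorphism from
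$$D=\{(z,t):z\in G,\ 0\le t\le\tau(z)\}$$
onto the union of these chords. On a small disc in $G$, choose coordinates $(y_1,y_2)$ with $\partial_{y_2}$ tangent to the fibres. We call $(y_1,y_2,t)$ *chord coordinates*. In them, $X=\partial_t$.

**Lemma 3.** *If $\sigma$ is a smooth 2-form on $N$ with $\sigma|_\xi=0$, then $d(u\sigma)$ is absolutely integrable on $\Omega$ and $\int_\Omega d(u\sigma)=0$.*

*Proof.* Integrability holds for every smooth 2-form $\sigma$. Indeed, extend $\sigma$ smoothly beyond $N$. By (3), the pullback of $d(u\sigma)$ to $D$ is the restriction of a smooth 3-form on the compact manifold $\partial N\times[0,T]$. By Lemma 2(a), the image of $D$ has full measure.

Complete $X,V$ to a frame, with dual coframe $X^*,V^*,\eta$. Since $\sigma(X,V)=0$, we can write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is a multiple of $V^*\wedge\eta$ and $\sigma_2$ is a multiple of $X^*\wedge\eta$. Then $i_X\sigma_1=0$ and $i_V\sigma_2=0$.

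In chord coordinates $\sigma_1=c_1\,dy_1\wedge dy_2$, so
$$d(u\sigma_1)=\partial_t(uc_1)\,dt\wedge dy_1\wedge dy_2 .$$
The integral in $t$ is zero, because $u$ vanishes at both ends of the chord.

In fibre coordinates $\sigma_2=c_2\,dy_1\wedge dy_2$, so
$$d(u\sigma_2)=\partial_\theta(uc_2)\,d\theta\wedge dy_1\wedge dy_2 .$$
The integral in $\theta$ is zero for almost every $y$, because $u$ is then smooth on the whole circle by Lemma 2(b).

Both forms are absolutely integrable, so Fubini's theorem finishes the proof. ∎

## 5. Proof of the theorem

Let $L(x,v)=f(x)F(x,v)+\alpha_x(v)$ be the positively 1-homogeneous extension of $\psi$. Let
$$\Theta=L_{v_1}\,dx_1+L_{v_2}\,dx_2$$
be its Hilbert form. This is the derivative of $L$ along the fibres of $TM$, regarded as a 1-form on $N$, so it does not depend on the chart. By Euler's identity,
$$\Theta(X)=\psi,\qquad\Theta(V)=0 .$$
We evaluate $\int_N\Theta\wedge d\Theta$ twice.

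### Step 1: along the fibres

In fibre coordinates put $\ell(y,\theta)=L\big(y,(\cos\theta,\sin\theta)\big)$. Euler's identity and the chain rule give $\Theta=\ell\,e+\ell_\theta\,n$. By Lemma 1,
$$d\Theta|_\xi=0,\qquad \Theta\wedge d\Theta=\ell(\ell+\ell_{\theta\theta})\,n\wedge dn .$$
Now $\ell=fk+\alpha_1\cos\theta+\alpha_2\sin\theta$, where $k=F\big(y,(\cos\theta,\sin\theta)\big)$. The operator $1+\partial_\theta^2$ is symmetric on the circle and annihilates $\cos\theta$ and $\sin\theta$. Therefore
$$\int_0^{2\pi}\ell(\ell+\ell_{\theta\theta})\,d\theta=f(y)^2\int_0^{2\pi}k(k+k_{\theta\theta})\,d\theta .$$
Here $k>0$, and $k+k_{\theta\theta}>0$ is the strong convexity of $F$. Hence
$$\int_N\Theta\wedge d\Theta\ge0,\quad\text{with equality only if }f=0.\tag{4}$$

### Step 2: along the chords

Put $\beta=\Theta-du$ on $\Omega$. Then $d\beta=d\Theta$ vanishes on $\xi$, and
$$\beta\wedge d\beta=\Theta\wedge d\Theta-d(u\,d\Theta).$$
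By Lemma 3 this form is absolutely integrable, and
$$\int_N\Theta\wedge d\Theta=\int_\Omega\beta\wedge d\beta .\tag{5}$$

Take chord coordinates $(y_1,y_2,t)$. Their domain is simply connected and $\partial_t\in\xi$. So there is a smooth function $\theta(y,t)$ such that
$$\xi=\ker n,\qquad n=-\sin\theta\,dy_1+\cos\theta\,dy_2 .$$
By Section 3, the form $n\wedge dn=-\theta_t\,dy_1\wedge dy_2\wedge dt$ is nowhere zero. Thus $\theta$ is strictly monotone along each chord, and $(y_1,y_2,\theta)$ are angle coordinates. Let $J_y$ be the compact interval traversed by $\theta$ along the chord starting at $y$.

*The interval $J_y$ has length less than $\pi$.* In chord coordinates, $\partial_{y_2}$ is a nonzero multiple of $d\phi_tV$. By (1), the function $\cos\theta=n(\partial_{y_2})$ vanishes at $t=0$ and nowhere else on the chord. Consecutive zeros of the cosine are $\pi$ apart, so $|J_y|<\pi$.

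Since $\beta(X)=\psi-Xu=0$, the form $\beta$ has no $dt$ component. So $\beta=p\,e+q\,n$, and $q=p_\theta$ by Lemma 1.

*The function $p$ vanishes at both ends of $J_y$.* At an end of the chord, $V$ is tangent to $\partial N\setminus\Sigma$, where $u=0$. So $\beta(V)=\Theta(V)-Vu=0$ there. Together with $\beta(X)=0$, this gives $\beta|_\xi=0$, that is, $p=0$.

Integration by parts and Wirtinger's inequality now give
$$\int_{J_y}p(p+p_{\theta\theta})\,d\theta=\int_{J_y}(p^2-p_\theta^2)\,d\theta\le\Big(1-\frac{\pi^2}{|J_y|^2}\Big)\int_{J_y}p^2\,d\theta .$$
The right side is negative unless $p$, and hence $\beta=pe+p_\theta n$, vanishes along the chord. Integrate over $y$, using Lemma 1 and Lemma 2(a). Since $\beta$ is continuous on $\Omega$, we obtain
$$\int_\Omega\beta\wedge d\beta\le0,\quad\text{with equality only if }\beta=0\text{ on }\Omega.\tag{6}$$

### Step 3: conclusion

By (4), (5) and (6), we have $f=0$ and $\beta=0$. Thus $du=\Theta=P^*\alpha$ on $\Omega$. In particular $Vu=0$, so by Lemma 2(b) the function $u$ is constant on almost every fibre.

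The set $\Omega$ is open and, by Lemma 2(c), meets every fibre. So near each point of $M$, boundary points included, $P$ has a smooth section $s$ with values in $\Omega$. For two such sections, the functions $u\circ s$ agree almost everywhere on their common domain, and hence everywhere on it. They therefore define a function $h\in C^\infty(M)$, and
$$dh=s^*du=s^*P^*\alpha=\alpha .$$
Finally, $h|_{\partial M}=0$ because $u=0$ on $\Omega\cap\partial N$. ∎

## 6. Sources of the ideas

Identity (5) is, in substance, the energy identity of Mukhometov and Pestov. Here it appears as the familiar invariance of the helicity $\int\Theta\wedge d\Theta$ under addition of an exact form to $\Theta$.

Differential forms were used in this problem by Bernstein and Gerver [BG]. Ivanov [I] combines Stokes' theorem with volumes in cotangent spaces. The expression $\frac12\int p(p+p'')\,d\theta$ is the classical formula for area in terms of a support function. The condition $q=p_\theta$ is the lifting condition in Rumin's complex [R]. Replacing time by an angle along a solution is a classical device of Sturm theory.

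Lemma 2(a) is standard and appears, for example, in [GMT]. That paper also observes that the primitive can be singular only on orbits that are tangent to the boundary in both time directions.

To my knowledge, the use of Lemma 1 for both foliations is new in this problem, as is the replacement of boundary determination by Lemmas 2(b) and 3. None of the works below is used as an ingredient of the proof.
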